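\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\chis}[1]{\chi_{\mathrm{st}}'(#1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Star edge coloring of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \textit{star edge coloring}, adjacent edges get different colors and every path or cycle with four edges carries at least three colors. We prove that $(2+o(1))\Delta$ colors suffice for graphs of bounded degeneracy and maximum degree $\Delta$, and hence in every proper minor-closed class. No constant smaller than $2$ works for all these classes. The number of colors remains linear, at most $(4+o(1))\Delta$, for degeneracy as large as $\Delta^{o(1/\log\log\Delta)}$. In the same range we determine asymptotically the star chromatic index of unbalanced complete bipartite graphs.
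\end{abstract}

\section{Introduction}

A proper edge coloring of a graph $G$ is a \textit{star edge coloring} if no path or cycle with four edges uses only two colors. The \textit{star chromatic index} $\chis{G}$ is the least number of colors in such a coloring. The notion is due to Liu and Deng~\cite{LD}; see~\cite{LS} for a survey. The central problem is whether $\chis{G}$ is linear in the maximum degree. Dvo\v{r}\'{a}k, Mohar and \v{S}\'{a}mal~\cite{DMS} asked this for complete graphs and proved the following.

\begin{theorem}[Dvo\v{r}\'{a}k, Mohar, \v{S}\'{a}mal]
Every graph $G$ of maximum degree $\Delta$ has $\chis{G}\le \Delta\cdot 2^{O(\sqrt{\log\Delta})}$. Furthermore, $\chis{K_n}\ge(2-o(1))n$.
\end{theorem}

Linear bounds have been obtained for sparse graphs, one class at a time. Two early ones appear in~\cite{BLMSS}.

\begin{theorem}[Bezegov\'{a}, Lu\v{z}ar, Mockov\v{c}iakov\'{a}, Sot\'{a}k, \v{S}krekovski]
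For maximum degree $\Delta$, the star chromatic index is at most $\lfloor 3\Delta/2\rfloor$ for trees, which is sharp, and at most $\lfloor 3\Delta/2\rfloor+12$ for outerplanar graphs.
\end{theorem}

Wang, Wang and Wang~\cite{WWW} obtained $2.25\Delta+6$ for $K_4$-minor-free graphs and $2.75\Delta+18$ for planar graphs. All these classes have bounded degeneracy. For $k$-degenerate graphs in general, bounds were given by Kerdjoudj and Raspaud~\cite{KR} and by Han, Li, Luo and Miao~\cite{HLLM}; they hold for list colorings too.

\begin{theorem}[Han, Li, Luo, Miao]
If $k\ge2$ and $G$ is $k$-degenerate with maximum degree $\Delta$, then $\chis{G}\le 2k\Delta+k^2-4k+2$.
\end{theorem}

The coefficient of $\Delta$ in these results grows with the density of the class. The same happens for $K_{k,n}$ with $n$ much larger than $k$. Casselgren, Granholm and Raspaud~\cite{CGR} proved the upper bound $15\lceil k/8\rceil\lceil n/8\rceil$, settled the cases $k\le3$, and gave lower bounds for $4\le k\le8$.

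We show that the coefficient need not grow at all. Every $k$-degenerate graph $G$ satisfies
\[
\chis{G}\le
\begin{cases}
(2+o(1))\Delta & \text{if } k=o(\sqrt{\log\Delta}),\\
(4+o(1))\Delta & \text{if } k=\Delta^{o(1/\log\log\Delta)},
\end{cases}
\]
and the constant $2$ is best possible (Theorems~\ref{thm:two} and~\ref{thm:four}). Thus a family of graphs with superlinear star chromatic index would have to contain subgraphs of minimum degree $\Delta^{\Omega(1/\log\log\Delta)}$. We also find the asymptotics of $\chis{K_{k,n}}$ for $k=n^{o(1/\log\log n)}$ (Theorem~\ref{thm:bip}). We do not settle the question for complete graphs, and our bounds require $\Delta$ to be very large.

Graphs are finite and simple, $\log$ is to base $2$, and $[m]=\{1,\dots,m\}$. Constants in $O(\cdot)$ are absolute unless stated otherwise. A graph is \textit{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ earlier neighbors. We fix such an order. The earlier neighbors of a vertex are its \textit{parents} and the later ones are its \textit{children}. An edge between a child $x$ and its parent $v$ is regarded as an \textit{arc} $xv$ with \textit{tail} $x$ and \textit{head} $v$.

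\section{Degenerate graphs}

This section is devoted to the bound with the optimal constant.

\begin{theorem}\label{thm:two}
Let $\Delta$ be sufficiently large and let $1\le k\le\sqrt{\log\Delta}$. Every $k$-degenerate graph $G$ of maximum degree at most $\Delta$ satisfies
\[
\chis{G}\le 2\Delta+O\bigg(\frac{k\Delta}{\sqrt{\log\Delta}}\bigg).
\]
\end{theorem}

Graphs without a $K_t$-minor are $O(t\sqrt{\log t})$-degenerate~\cite{Kos,Tho}, so $(2+o(1))\Delta$ colors suffice in every proper minor-closed class. We begin with sharpness. For $n\ge k$, the graph $K_{k,n}$ is $k$-degenerate and has treewidth $k$ and maximum degree $n$. By the next proposition, the constant $2$ cannot be lowered even for graphs of bounded treewidth. Its first step, and the bounds for $k\le 8$, are from~\cite{CGR}.

\begin{proposition}\label{prop:lower}
If $k\ge2$ and $s=\lfloor k/2\rfloor+1$, then $\chis{K_{k,n}}\ge(2-1/s)n$.
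\end{proposition}

\begin{proof}
We may assume $k=2s-2$. Take a star edge coloring with $N$ colors, and let $Y$ be the part of size $k$. Suppose two vertices $v,v'\in Y$ share more than $n/2$ colors. Then some $x$ is joined to both by edges of shared colors, and $vxv'$ extends at both ends to a bichromatic path or cycle with four edges. Hence any two vertices of $Y$ share at most $n/2$ colors.

Let $d_\alpha$ be the number of vertices of $Y$ incident with color $\alpha$. We have
\[
\sum_\alpha d_\alpha=2(s-1)n,\qquad \sum_\alpha d_\alpha(d_\alpha-1)\le(s-1)(2s-3)n.
\]
Every integer $d$ satisfies $d(d-1)-2(s-1)d+s(s-1)=(d-s+1)(d-s)\ge0$. Summing this over the colors and dividing by $s-1$ gives $(2s-3)n-4(s-1)n+sN\ge0$, as required.
\end{proof}

The upper bound rests on three lemmas, which are used again in later sections. In all of them, $G$ is $k$-degenerate with maximum degree at most $\Delta$, and $\Delta$ is sufficiently large. The first lemma lets us set aside a subgraph of small degree. It combines the edge-partition method of~\cite{WWW} with a greedy strong edge coloring in the spirit of~\cite{DGS}.

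\begin{lemma}\label{lem:rest}
Let $H$ be a spanning subgraph of $G$, and let $F=G-E(H)$ have maximum degree $h$. Then $\chis{G}\le\chis{H}+4(k+1)h+1$.
\end{lemma}

\begin{proof}
Say that two edges of $F$ conflict if they are adjacent or are joined by an edge of $G$. Let each $e\in E(F)$ point to the other edges of $F$ that meet an end of $e$ or a parent of an end of $e$. There are at most $2(k+1)h$ of these, and in every conflicting pair one edge points to the other. The conflict graph is therefore $4(k+1)h$-degenerate. Color it properly with $4(k+1)h+1$ colors not used on $H$.

In a properly colored bichromatic path or cycle with four edges, each edge is joined by an edge to another edge of its own color. So such a path or cycle contains no edge of $F$.
\end{proof}

We use two standard tools~\cite{AS} in the following form. Consider a sum of $r\le\Delta$ indicator variables, each equal to $1$ with probability at most $p$ conditionally on the preceding ones. By Hoeffding's inequality, it exceeds $pr+\Delta^{2/3}$ with probability at most $\exp(-2\Delta^{1/3})$. By the Lov\'asz Local Lemma, a finite family of such events can be avoided simultaneously if each is mutually independent of all but $\Delta^5$ of the others.

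\begin{lemma}\label{lem:labels}
Let $m\le\Delta^{1/10}$ be a positive integer with $1\le k\le4\sqrt m$. Put
\[
\gamma=\frac{k}{8\sqrt m},\qquad \Lambda=(1+2\gamma)\frac{\Delta}{m}+m\Delta^{2/3}.
\]
There are a labeling $\ell\colon V(G)\to[m]$ and a spanning subgraph $H$ of $G$ such that:
\begin{itemize}
\item[$(a)$] every vertex has at most $\Lambda$ children with any given label;
\item[$(b)$] if $xv$ and $xv'$ are distinct arcs of $H$, then $\ell(v)\ne\ell(v')$;
\item[$(c)$] if $xv$ is an arc of $H$, then $\ell(x)$ differs from $\ell(v)$ and from the labels of all parents of $v$;
\item[$(d)$] $G-E(H)$ has maximum degree $O(\Delta/\sqrt m)$.
\end{itemize}
\end{lemma}

\begin{proof}
For distinct vertices $v,v'$, let $\mu(v,v')$ be the number of their common children. Then $\sum_{v'}\mu(v,v')\le k\Delta$ for every $v$. Going through the vertices in order, distribute them into classes $V_1,\dots,V_m$. Put each $v$ into a class for which the sum of $\mu(v,v')$ over its present members $v'$ is least. This sum is at most $k\Delta/m$. Write $v'\prec v$ if $v'$ lies in a class of smaller index than $v$, or lies in the same class and is earlier.

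We label one class at a time. Suppose $V_1,\dots,V_{i-1}$ are labeled. Call a label $j$ \textit{forbidden} for $v\in V_i$ if the sum of $\mu(v,v')$ over the vertices $v'$ already labeled $j$ exceeds $k\Delta/(\gamma m)$. At most $\gamma m$ labels are forbidden for $v$. Give each $v\in V_i$ an independent, uniformly random label that is not forbidden for it. Since $\gamma\le1/2$, each label has probability at most $(1+2\gamma)/m$.

For a vertex $w$ with $r$ children in $V_i$ and a label $j$, consider the event that more than $(1+2\gamma)r/m+\Delta^{2/3}$ of these children get label $j$. It shares random choices with at most $km\Delta$ other such events. So all these events can be avoided, and we fix such labels on $V_i$. Summing over $i$ gives $(a)$.

Obtain $H$ from $G$ by deleting every arc $xv$ that violates $(c)$, and every arc $xv$ such that $x$ has a parent $v'\prec v$ with $\ell(v')=\ell(v)$. Then $(b)$ and $(c)$ hold. A vertex $v$ is the head of at most $(k+1)\Lambda$ deleted arcs of the first kind and at most $k\Delta/m+k\Delta/(\gamma m)$ of the second kind. It is the tail of at most $k$ arcs. As $\Lambda\le3\Delta/m$ and $k\le4\sqrt m$, each of these quantities is $O(\Delta/\sqrt m)$.
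\end{proof}

Next we reduce the coloring problem to a problem about a small number of edge types. Let $H$ and $\ell$ be as in Lemma~\ref{lem:labels}. Suppose we are given a finite set $\Omega$ of \textit{types} and independent random variables $R_x$, $x\in V(G)$, each with finitely many values. Suppose also that each arc $xv$ of $H$ has a type $\omega(xv)\in\Omega$, determined by $R_x$ and the variables of the parents of $x$. The \textit{signature} of the arc is
\[
\tau(xv)=(\ell(x),\omega(xv)).
\]
A vertex $w$ \textit{receives} a signature if some arc of $H$ with head $w$ has that signature. We call these data a \textit{scheme of ratio $\rho$} if the following conditions hold.
\begin{itemize}
\item[(S1)] For every arc $xv$ of $H$ and all values of the variables of the parents of $x$, each type has conditional probability at most $\rho/|\Omega|$ of being $\omega(xv)$.
\item[(S2)] In no outcome are there distinct arcs $xv,xv'$ of $H$ such that $v$ receives $\tau(xv')$ and $v'$ receives $\tau(xv)$.
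\item[(S3)] In no outcome are there distinct arcs $xv,x'v$ of $H$ such that $x$ receives $\tau(x'v)$ and $x'$ receives $\tau(xv)$.
\end{itemize}

\begin{lemma}\label{lem:scheme}
Let $m$, $H$ and $\ell$ be as in Lemma~\ref{lem:labels}. If there is a scheme of ratio $\rho\le5$ with $|\Omega|\le\Delta^{1/10}$, then
\[
\chis{G}\le\rho\Delta+O(k\Delta/\sqrt m).
\]
\end{lemma}

\begin{proof}
First we balance the signatures. Fix a vertex $v$ and a signature $(j,t)$, and reveal the variables in the vertex order. At most $\Lambda$ children of $v$ have label $j$. By (S1), the arc of $H$ from such a child to $v$ has type $t$ with probability at most $\rho/|\Omega|$, conditionally on the variables of all earlier vertices. Consider the event that more than
\[
\lambda=\big\lfloor\rho\Lambda/|\Omega|+\Delta^{2/3}\big\rfloor
\]
arcs with head $v$ have signature $(j,t)$. It depends only on variables within distance $2$ of $v$. Hence it shares variables with at most $2\Delta^4m|\Omega|\le\Delta^5$ such events, and we may fix an outcome that avoids them all.

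The color of an arc of $H$ will be its signature together with an \textit{index} from $[\lambda+k^3]$. We process the vertices $x$ in order, each time choosing the indices of all arcs with tail $x$. We maintain two properties:
\begin{itemize}
\item[(i)] arcs with a common head have different colors;
\item[(ii)] there are no distinct arcs $xv,xu$ and arcs $x'v,x'u'$, with $x'$ earlier than $x$, such that $xu$ has the color of $x'v$ and $xv$ has the color of $x'u'$.
\end{itemize}
When $x$ is processed, each arc $xv$ has at least $k^3$ indices compatible with (i). Choose one of them uniformly, independently for the different arcs. Fix an ordered pair of distinct arcs $xv,xu$ and condition on the color of $xu$. By (i), at most one earlier vertex $x'$ has an arc to $v$ of this color, and $x'$ is the tail of at most $k$ arcs. So the pair violates (ii) with probability at most $k/k^3$. There are fewer than $k^2$ pairs, so a suitable choice exists.

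The resulting coloring $\varphi$ of $H$ is proper. Arcs with a common head are covered by (i). Arcs with a common tail have different signatures by (S2). Arcs $xv$ and $vw$ have different signatures because $\ell(x)\ne\ell(v)$.

Suppose that $p_0p_1p_2p_3p_4$ is a path in $H$, or a cycle with $p_0=p_4$, such that
\[
\varphi(p_0p_1)=\varphi(p_2p_3),\qquad \varphi(p_1p_2)=\varphi(p_3p_4).
\]
Here edges are written without regard to direction. Recall that edges of the same color have tails with the same label. We distinguish three cases by the directions of the two edges at $p_2$.

\smallskip
\textit{Case 1: one enters $p_2$ and the other leaves it.} By symmetry, the directions are $p_1\to p_2\to p_3$. The tail of $p_0p_1$ has label $\ell(p_2)$. If this tail is $p_1$, the arc from $p_1$ to $p_2$ violates $(c)$. If it is $p_0$, the arc from $p_0$ to $p_1$ violates $(c)$, because $p_2$ is a parent of $p_1$.

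\smallskip
\textit{Case 2: both leave $p_2$.} All four tails have label $\ell(p_2)$, which by $(c)$ differs from $\ell(p_1)$ and $\ell(p_3)$. Thus $p_1$ and $p_3$ are the heads of the two outer edges. This contradicts (S2).

\smallskip
\textit{Case 3: both enter $p_2$.} The tail of $p_0p_1$ has label $\ell(p_3)$, and the tail of $p_3p_4$ has label $\ell(p_1)$. If $\ell(p_1)\ne\ell(p_3)$, then $p_1$ and $p_3$ are the heads of these edges, contrary to (S3). If $\ell(p_1)=\ell(p_3)$, then by $(c)$ they are the tails, contrary to (ii).

\smallskip
So $\varphi$ is a star edge coloring of $H$. Since $m,|\Omega|\le\Delta^{1/10}$ and $k\le4\sqrt m$, the number of its colors is at most
\[
m|\Omega|(\lambda+k^3)\le\rho(1+2\gamma)\Delta+O(\Delta^{13/15})=\rho\Delta+O(k\Delta/\sqrt m).
\]
By $(d)$ and Lemma~\ref{lem:rest}, another $O(k\Delta/\sqrt m)$ colors suffice for the rest of $G$.
\end{proof}

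It remains to construct a scheme. Each vertex will accept half of all signatures, and of the two signatures in (S2) or (S3) at most one will be accepted. For trees, the cyclic rule of~\cite{BLMSS} achieves the analogue of (S3). The difficulty here is that one set of accepted signatures must suit all $k$ parents of a vertex at once.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $m=\lfloor\frac1{10}\log\Delta\rfloor$, so that $k\le4\sqrt m$. Take $H$ and $\ell$ from Lemma~\ref{lem:labels}, and put $\Omega=\F_2^m$. Then $|\Omega|\le\Delta^{1/10}$.

Let $R_x=(\zeta_x,T_x)$, with independent components. The vector $\zeta_x\in\F_2^m$ is uniform. The $m\times m$ matrix $T_x$ over $\F_2$ is uniform subject to
\[
T_x(i,i)=1,\qquad T_x(i,j)+T_x(j,i)=1\quad(i\ne j).
\]
For an arc $xv$ of $H$, define $\omega(xv)=\eta$ by
\[
\eta(j)=
\begin{cases}
\zeta_{v'}(\ell(x))+T_x(\ell(v),j) & \text{if $j=\ell(v')$ for an arc $xv'$ of $H$},\\
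\zeta_x(j)+\mathbf 1_{j>\ell(x)} & \text{otherwise}.
\end{cases}
\]
In the first line $v'=v$ is allowed, and $v'$ is unique by $(b)$. Given the variables of the parents of $x$, the coordinates $\eta(j)$ with $j\ne\ell(v)$ are independent and uniform. Hence (S1) holds with $\rho=2$.

For a vertex $w$ and a signature $(i,\eta)$, put
\[
g_w(i,\eta)=\eta(\ell(w))+\zeta_w(i).
\]
If $xv$ and $xv'$ are arcs of $H$, possibly equal, then
\begin{equation}\label{eq:T}
g_{v'}(\tau(xv))=T_x(\ell(v),\ell(v')).
\end{equation}
Taking $v'=v$ shows that a vertex $w$ receives only signatures on which $g_w$ equals $1$. For $v'\ne v$, equation~\eqref{eq:T} and $(b)$ give
\[
g_{v'}(\tau(xv))+g_v(\tau(xv'))=1.
\]
The two terms cannot both equal $1$, which proves (S2).

Suppose that $xv$ and $x'v$ violate (S3), and write $i=\ell(x)$ and $i'=\ell(x')$. As $x$ receives $\tau(x'v)$, some arc of $H$ with head $x$ has a tail labeled $i'$. By $(c)$, $i'\ne i$ and no parent of $x$ has label $i'$. Coordinate $i'$ of $\omega(xv)$ is therefore given by the second line of the definition. The same holds with $x$ and $x'$ interchanged, so
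\begin{align*}
g_{x'}(\tau(xv))&=\zeta_x(i')+\mathbf 1_{i'>i}+\zeta_{x'}(i),\\
g_{x}(\tau(x'v))&=\zeta_{x'}(i)+\mathbf 1_{i>i'}+\zeta_{x}(i').
\end{align*}
These values add up to $1$, although both should equal $1$. This proves (S3), and Lemma~\ref{lem:scheme} completes the proof.
\end{proof}

\section{Graphs of large degeneracy}

The scheme above spends one coordinate on each label, which restricts $m$ to $O(\log\Delta)$. We now represent the labels by nearly orthogonal vectors, so that $O(\log m)$ coordinates suffice. Fischer et al.~\cite{FLNRRS} used such vectors to construct graphs with many large induced matchings, and the same factor $\log\log$ appears in their work. Conditions (S2) and (S3) will now be enforced separately, each at the price of a factor $2$.

\begin{theorem}\label{thm:four}
For every $\varepsilon>0$ there is $c>0$ such that the following holds for all sufficiently large $\Delta$. Let $1\le k\le\Delta^{c/\log\log\Delta}$, and let $G$ have maximum degree at most $\Delta$.
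\begin{itemize}
\item[$(1)$] If $G$ is $k$-degenerate, then $\chis{G}\le(4+\varepsilon)\Delta$.
\item[$(2)$] If $G$ is bipartite and all vertices in one part have degree at most $k$, then $\chis{G}\le(2+\varepsilon)\Delta$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $0<\delta\le1/100$, small in terms of $\varepsilon$, and put
\[
c=\frac{\delta^2}{300},\qquad m=\big\lceil(k/\delta)^2\big\rceil,\qquad D=\lceil4\delta^{-2}\ln m\rceil,\qquad q=\lceil D/\delta\rceil.
\]
For large $\Delta$ we have $\log m\le3c\log\Delta/\log\log\Delta$. Consequently
\[
D\le5\delta^{-2}\log m\le\frac{\log\Delta}{20\log\log\Delta}\qquad\text{and}\qquad q\le\log\Delta.
\]
Thus $m\le\Delta^{1/10}$ and $q^{2D}\le\Delta^{1/10}$. Take $H$ and $\ell$ from Lemma~\ref{lem:labels}.

There are vectors $\sigma_1,\dots,\sigma_m\in\{-1,1\}^D$ with $|\ip{\sigma_i}{\sigma_j}|\le\delta D$ for $i\ne j$. Indeed, for random vectors each pair fails with probability at most $2\exp(-\delta^2D/2)\le2/m^2$.

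Represent $y\in\Z_q$ by an integer in $[0,q)$, write it as $aD+b$ with $0\le b<D$, and set
\[
\xi_i(y)=a\sigma_i+b\,\sigma_i(1)e_1,
\]
where $e_1,\dots,e_D$ is the standard basis. Then
\begin{equation}\label{eq:xi}
\ip{\sigma_i}{\xi_i(y)}=y,\qquad |\ip{\sigma_j}{\xi_i(y)}|\le\delta q+D\le2\delta q\quad(j\ne i).
\end{equation}
From now on vectors and inner products are taken modulo $q$. Let $I\subseteq\Z_q$ consist of the residues of the integers strictly between $2\delta q$ and $q/2-2\delta q$. Then $|I|\ge(1/2-5\delta)q$. Call a residue \textit{small} if it has a representative of absolute value at most $4\delta q$. The sum of two elements of $I$ is never small.

Put $\Omega=\Z_q^D\times\Z_q^D$. The variable $R_x$ has four independent, uniformly distributed components:
\begin{itemize}
\item a vector $\zeta_x\in\Z_q^D$;
\item a skew-symmetric $D\times D$ matrix $Z_x$ over $\Z_q$ with zero diagonal;
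\item two elements $y_x,y'_x\in I$.
\end{itemize}
For a vertex $w$, a label $i$ and $\eta\in\Z_q^D$, put
\[
g_w(i,\eta)=\ip{\sigma_{\ell(w)}}{\eta}-\ip{\zeta_w}{\sigma_i},\qquad f_w(\eta)=\ip{\sigma_{\ell(w)}}{\eta}.
\]
The type of an arc $xv$ of $H$ is $(\eta_{xv},\theta_{xv})$, where
\begin{align*}
\eta_{xv}&=\zeta_x+\xi_{\ell(v)}\big(y_x-g_v(\ell(x),\zeta_x)\big),\\
\theta_{xv}&=Z_x\sigma_{\ell(v)}+\xi_{\ell(v)}(y'_x).
\end{align*}
By~\eqref{eq:xi} and the identity $\ip{\sigma}{Z_x\sigma}=0$,
\begin{equation}\label{eq:own}
g_v(\ell(x),\eta_{xv})=y_x,\qquad f_v(\theta_{xv})=y'_x.
\end{equation}
Hence, if $w$ receives $(i,(\eta,\theta))$, then both $g_w(i,\eta)$ and $f_w(\theta)$ lie in $I$.

To check (S1), fix the variables of the parents of $x$. Then $\eta_{xv}$ and $\theta_{xv}$ are independent. A prescribed value $\eta$ of $\eta_{xv}$ determines $y_x$ by~\eqref{eq:own}. It also forces $\zeta_x$ to be one of the $q$ vectors $\eta-\xi_{\ell(v)}(y)$, $y\in\Z_q$. So it has probability at most $q^{1-D}/|I|$.

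For $\theta_{xv}$, write $\sigma=\sigma_{\ell(v)}$. The map $Z\mapsto Z\sigma$ is a homomorphism into $\{z:\ip{\sigma}{z}=0\}$, a group of order $q^{D-1}$. It is onto, since its image contains the generators $\sigma(1)e_j-\sigma(j)e_1$ for $2\le j\le D$. Thus $Z_x\sigma$ is uniform on this group. A prescribed value of $\theta_{xv}$ determines $y'_x$ and then $Z_x\sigma$, so it also has probability at most $q^{1-D}/|I|$. Therefore (S1) holds with
\[
\rho=(1/2-5\delta)^{-2}\le5.
\]

For (S2), let $xv$ and $xv'$ be distinct arcs of $H$. By skew-symmetry, the terms involving $Z_x$ cancel in
\[
f_{v'}(\theta_{xv})+f_v(\theta_{xv'}).
\]
Since $\ell(v)\ne\ell(v')$, what remains is small by~\eqref{eq:xi}. So the two summands cannot both lie in $I$.

For (S3), let $xv$ and $x'v$ be distinct arcs of $H$. For suitable $y,y'\in\Z_q$,
\begin{align*}
g_{x'}(\ell(x),\eta_{xv})&=\ip{\sigma_{\ell(x')}}{\zeta_x}-\ip{\zeta_{x'}}{\sigma_{\ell(x)}}+\ip{\sigma_{\ell(x')}}{\xi_{\ell(v)}(y)},\\
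g_{x}(\ell(x'),\eta_{x'v})&=\ip{\sigma_{\ell(x)}}{\zeta_{x'}}-\ip{\zeta_{x}}{\sigma_{\ell(x')}}+\ip{\sigma_{\ell(x)}}{\xi_{\ell(v)}(y')}.
\end{align*}
Both $\ell(x)$ and $\ell(x')$ differ from $\ell(v)$, so the sum of the two values is small by~\eqref{eq:xi}. Again they cannot both lie in $I$.

As $k/\sqrt m\le\delta$, Lemma~\ref{lem:scheme} gives $\chis{G}\le(4+O(\delta))\Delta$. This proves $(1)$.

For $(2)$, order the vertices so that the part with degrees at most $k$ comes last. Then no tail receives anything, and (S3) holds automatically. We may therefore take $\Omega=\Z_q^D$ and $\omega(xv)=\theta_{xv}$. This is a scheme of ratio $(1/2-5\delta)^{-1}=2+O(\delta)$.
\end{proof}

\section{Complete bipartite graphs}

Finally, we show that Proposition~\ref{prop:lower} is asymptotically exact over the whole range of the previous section. In particular, the lower bounds found in~\cite{CGR} for $4\le k\le8$ have the correct leading terms.

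\begin{theorem}\label{thm:bip}
Let $k=k(n)$ satisfy $2\le k\le n^{o(1/\log\log n)}$. Then, as $n\to\infty$,
\[
\chis{K_{k,n}}=\bigg(2-\frac{1}{\lfloor k/2\rfloor+1}+o(1)\bigg)n.
\]
\end{theorem}

\begin{proof}
Only the upper bound is left. Put $s=\lfloor k/2\rfloor+1$ and fix $\varepsilon>0$. If $s>1/\varepsilon$, Theorem~\ref{thm:four}$(2)$ gives at most $(2+\varepsilon)n\le(2-1/s+2\varepsilon)n$ colors for large $n$.

Now let $s\le1/\varepsilon$. Passing to a supergraph, we may assume $k=2s-1$. Order the part $Y$ of size $k$ first, and apply Lemma~\ref{lem:labels} with $\Delta=n$ and $m=\lfloor n^{1/10}\rfloor$. Let $\Omega$ be the family of $s$-element subsets of $Y$, and let $R_x$ be a uniformly random cyclic order of $Y$. Let $\omega(xv)$ consist of $v$ and the $s-1$ vertices following it in $R_x$.

This set is uniform among the types containing $v$, so (S1) holds with $\rho=(2s-1)/s$. A vertex receives only signatures whose type contains it. The forward distances in $R_x$ from $v$ to $v'$ and from $v'$ to $v$ add up to $2s-1$. Hence $v'\in\omega(xv)$ and $v\in\omega(xv')$ cannot both hold, which gives (S2). Condition (S3) is vacuous. Lemma~\ref{lem:scheme} now yields $(2-1/s)n+O(kn^{19/20})$ colors.
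\end{proof}

We do not know whether the constant $4$ in Theorem~\ref{thm:four} can be reduced, or whether $\chis{K_{k,n}}=O(n)$ for $k=n^{c}$ with some fixed $c>0$. The latter is necessary for a positive answer to the question of Dvo\v{r}\'{a}k, Mohar and \v{S}\'{a}mal. For fixed $k$, the lower bound of Proposition~\ref{prop:lower} stays strictly below $2\Delta$. This suggests that the error term in Theorem~\ref{thm:two} can then be dropped.

\begin{conjecture}
For every $k$ there is $\Delta_0$ such that every $k$-degenerate graph $G$ of maximum degree $\Delta\ge\Delta_0$ satisfies $\chis{G}\le2\Delta$.
\end{conjecture}

{\small
\begin{thebibliography}{99}

\bibitem{AS}
{\sc Alon, N., and Spencer, J.~H.}
\newblock {\em The Probabilistic Method}, 4th ed.
\newblock Wiley, 2016.

\bibitem{BLMSS}
{\sc Bezegov\'{a}, \v{L}., Lu\v{z}ar, B., Mockov\v{c}iakov\'{a}, M., Sot\'{a}k, R., and \v{S}krekovski, R.}
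\newblock Star edge coloring of some classes of graphs.
\newblock {\em J. Graph Theory 81\/} (2016), 73--82.

\bibitem{CGR}
{\sc Casselgren, C.~J., Granholm, J.~B., and Raspaud, A.}
\newblock On star edge colorings of bipartite and subcubic graphs.
\newblock arXiv:1912.02467.

\bibitem{DGS}
{\sc D\k{e}bski, M., Grytczuk, J., and \'{S}leszy\'{n}ska-Nowak, M.}
\newblock Strong chromatic index of sparse graphs.
\newblock arXiv:1301.1992.

\bibitem{DMS}
{\sc Dvo\v{r}\'{a}k, Z., Mohar, B., and \v{S}\'{a}mal, R.}
\newblock Star chromatic index.
\newblock {\em J. Graph Theory 72\/} (2013), 313--326.

\bibitem{FLNRRS}
{\sc Fischer, E., Lehman, E., Newman, I., Raskhodnikova, S., Rubinfeld, R., and Samorodnitsky, A.}
\newblock Monotonicity testing over general poset domains.
\newblock In {\em Proc. 34th ACM Symposium on Theory of Computing\/} (2002), 474--483.

\bibitem{HLLM}
{\sc Han, M., Li, J., Luo, R., and Miao, Z.}
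\newblock List star edge coloring of $k$-degenerate graphs.
\newblock {\em Discrete Math. 342\/} (2019), 1838--1848.

\bibitem{KR}
{\sc Kerdjoudj, S., and Raspaud, A.}
\newblock List star edge-coloring of $k$-degenerate graphs and $K_4$-minor free graphs.
\newblock {\em Discrete Appl. Math. 261\/} (2019), 268--275.

\bibitem{Kos}
{\sc Kostochka, A.~V.}
\newblock Lower bound of the Hadwiger number of graphs by their average degree.
\newblock {\em Combinatorica 4\/} (1984), 307--316.

\bibitem{LS}
{\sc Lei, H., and Shi, Y.}
\newblock A survey on star edge-coloring of graphs.
\newblock arXiv:2009.08017.

\bibitem{LD}
{\sc Liu, X.-S., and Deng, K.}
\newblock An upper bound on the star chromatic index of graphs with $\Delta\ge7$.
\newblock {\em J. Lanzhou Univ. (Nat. Sci.) 44\/} (2008), 94--95.

\bibitem{Tho}
{\sc Thomason, A.}
\newblock An extremal function for contractions of graphs.
\newblock {\em Math. Proc. Cambridge Philos. Soc. 95\/} (1984), 261--265.

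\bibitem{WWW}
{\sc Wang, Y., Wang, W., and Wang, Y.}
\newblock Edge-partition and star chromatic index.
\newblock {\em Appl. Math. Comput. 333\/} (2018), 480--489.

\end{thebibliography}
}

\end{document}
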